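\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\length{\mathrm{length}\,}
\newcommand\gr{\mathrm{gr}\,}
\newcommand\ogr{\overline{\mathrm{gr}}\,}
\newcommand\barq{{\overline q}}
\newcommand\barC{{\overline C}}
\newcommand\barF{{\overline F}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\OO{{\mathcal O}}

\begin{document}
\pagestyle{plain}

\title{Balanced normal cones and a count of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A closed subscheme $W$ of a reduced scheme $V$ has a normal cone
  $C_W V$, and also a reduced ``balanced'' normal cone $\barC_W V$.
  Knutson proved that the second is finite over the first, and for $V$
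  quasiprojective, that it induces the fundamental Chow class.

  We give a one-page proof, by computing the length of a single module
  over the Rees algebra in two ways. The only theorem it quotes is
  Noether's on the finiteness of normalization. It needs no valuations,
  blowups or base changes, and it gives an equality of cycles, in any
  characteristic and without quasiprojectivity. We also determine when
  the finiteness statement holds for an arbitrary Noetherian $V$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Two filtrations and their cones}

Let $I$ be an ideal in a commutative Noetherian ring $R$, and put $I^n=R$
for $n\leq 0$. The {\bf order} of $r\in R$ and its {\bf homogenization},
introduced by Samuel, are
$$ q(r) := \sup\{n : r\in I^n\}, \qquad
   \barq(r) := \lim_{m\to\infty} q(r^m)/m \ \in\ [0,\infty]. $$
The limit exists because $q(r^m)$ is superadditive in $m$, and it obeys
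the elementary rules \cite[\S 0.2]{LJT}
\begin{gather*}
  \barq(r)\geq q(r), \qquad \barq(r^m) = m\,\barq(r), \\
  \barq(r+s)\geq \min(\barq(r),\barq(s)), \qquad
  \barq(rs)\geq \barq(r)+\barq(s).
\end{gather*}
These rules give us two graded rings and a graded map between them,
$$ \gr R := \bigoplus_{n\in\ZZ} I^n/I^{n+1}
   \quad\longrightarrow\quad
   \ogr R := \bigoplus_{a\in\QQ}\ \{\barq\geq a\}\big/\{\barq>a\}. $$
Both rings vanish in negative degrees. Since $\barq(r^m)=m\,\barq(r)$,
no nonzero homogeneous element of $\ogr R$ is nilpotent, so $\ogr R$ is
reduced.

Applied to the ideal sheaf of a closed subscheme $W\subseteq V$, the two
constructions give the {\bf normal cone} $C_W V$, the {\bf balanced normal
cone} $\barC_W V$ of \cite{Kn1}, and an affine morphism
$\beta:\barC_W V\to C_W V$. As its source is reduced, $\beta$ factors
through $(C_W V)_{red}$.

\begin{Example}\label{ex:cusp}
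  Take the cusp $R=k[x^2,x^3]$ and $I=\langle x^2,x^3\rangle$. Then
  $q(x^j)=\lfloor j/2\rfloor$ and $\barq(x^j)=j/2$. The normal cone is the
  doubled tangent line. The balanced normal cone is the cusp itself, and
  $\beta$ projects it onto the tangent line with degree $2$.
\end{Example}

\subsection{Multiplicities as degrees}

The main theorem of \cite{Kn1} says that the agreement of multiplicity and
degree in this example is general. We will deduce it from the following
classical fact.

\begin{Theorem*}[E. Noether]
  Let $A$ be a reduced, finitely generated algebra over a field. Then the
  integral closure of $A$ in its total ring of fractions is a finite
  $A$-module.
\end{Theorem*}

(For domains this is \cite[corollary 13.13]{Ei}; in general take the product
over the minimal primes.) The Noetherian rings that can replace the field in
this statement are the {\bf Nagata} rings. They include $\ZZ$ and all
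excellent rings.

As in \cite{Kn1}, the {\bf fundamental cycle} $[X]$ is the sum of the
top-dimensional components of $X$, weighted by the lengths of their
local rings.

\begin{Theorem}\label{thm:main}
  Let $V$ be a reduced scheme of finite type over a field, or over any
  Nagata ring, and let $W\subseteq V$ be a closed subscheme.
  \begin{enumerate}
  \item[(a)] The map $\beta:\barC_W V\to C_W V$ is finite, hence proper
    with finite fibers.
  \item[(b)] For each irreducible component $F$ of $C_W V$,
    $$ \length \OO_{C_W V,\,F} \ =\ \sum_{\barF} \deg(\barF\to F), $$
    summed over the components $\barF$ of $\barC_W V$ that map onto $F$.
  \item[(c)] Over a field, $\beta_*[\barC_W V]=[C_W V]$ as cycles on
    $(C_W V)_{red}$, and so also in the Chow group
    $A_\bullet((C_W V)_{red})$.
  \end{enumerate}
\end{Theorem}

Theorem 1 of \cite{Kn1} consists of (a), and of the Chow group equality in
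(c) for quasiprojective $V$. Knutson expected that last hypothesis to be
largely unnecessary. Fulton and MacPherson's intersection product is
defined from the class $[C_W V]$ \cite[\S 6.1]{Fu}, so (c) allows it to be
computed from the balanced cone, which is \cite[theorem 2]{Kn1}.

One point about generality needs care. In \cite{Kn1}, statement (a) is made
with no base ring, and its proof starts from the premise that $\ogr R$, like
every ring in that paper, is Noetherian. We prove (a) from that premise too,
in proposition \ref{prop:noeth}. The premise is also necessary for (a), and
example \ref{ex:notproper} shows that it can fail outside the Nagata setting.
So we obtain (a) in every case where it is true.

\subsection{Earlier proofs}

Knutson's argument begins with the theory of Rees and Nagata \cite{Re}, which
expresses $\barq$ through finitely many valuations, bounds its denominators,
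and bounds $\barq-q$. It then reduces to a principal ideal by discarding
components, blowing up and normalizing, and follows the Chow classes through
each step. The principal case is settled by two more flat degenerations and
a general linear section.

A simpler proof, comparing $\gr R$ and $\ogr R$ as $\gr R$-modules in
$K$-theory, is announced in \cite{Kn1} and belongs to Alexeev and Knutson's
theory of branchvarieties \cite{AK}. They construct a reduced limit of a
one-parameter family by a ramified base change followed by normalization.
Its reducedness is proved using Serre's conditions and the valuation rings of
the components of the special fiber \cite[theorem 2.5]{AK}. This limit has the
same $K$-class as the ordinary one \cite[proposition 6.1]{AK}, and hence the
same Chow class (see \cite[proof of theorem 1]{Kn2}). To apply this to cones,
one must further identify $\ogr R$ with the reduced limit of the Rees family.
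Finite generation of $\ogr R$ is also treated in \cite[\S 4]{LJT}, through
the normalized blowup, and in \cite{BEG}, through Rees valuations and a root
of the Rees parameter.

We keep Alexeev and Knutson's idea of comparing modules. Our last step is
the classical computation showing that the length of $M/uM$ does not depend
on the lattice $M$ (compare \cite[\S A.2]{Fu}). The saving comes before that
step: we never construct a family with special fiber $\ogr R$, so there is no
limit to prove reduced and none to identify. We use instead a module $L$ over
the original Rees algebra, defined by the \emph{strict} inequalities
$\barq>n$. Strictness makes its elements visibly integral. It also turns
finite generation of $L$ into a gap in the values of $\barq$, and this gap
replaces the theory of Rees and Nagata.

In section \ref{sec:barq} we introduce $L$ and find the gap. In section
\ref{sec:proof} we prove theorem \ref{thm:main}. Section \ref{sec:noeth},
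which is independent of those two, deals with arbitrary Noetherian rings.

\section{Properties of $\barq$}\label{sec:barq}

Let $R$ be reduced and finitely generated over a field (or a Nagata ring).
Write $u=t^{-1}$, and inside $R[t,u]$ define
$$ A := \bigoplus_{n\in\ZZ} I^n\, t^n, \qquad
   L_a := \bigoplus_{n\in\ZZ} \{\barq > n+a\}\, t^n \quad (a\geq 0),
   \qquad L := L_0. $$
Thus $A=R[It,u]$ is the extended Rees algebra, with $A/uA=\gr R$ and
$A[u^{-1}]=R[t,u]$. The $L_a$ form a decreasing family of $A$-modules, and
$$ uA\subseteq L, \qquad uL=L_1. $$

\begin{Lemma}\label{lem:finite}
  $L$ is a finite $A$-module.
\end{Lemma}

\begin{proof}
  If $\barq(r)>n$, then $q(r^m)>mn$ for large $m$, so $(rt^n)^m\in A$.
  Hence $L$ lies in the integral closure of $A$ in its total ring of
  fractions. By Noether's theorem, that closure is a finite module over the
  Noetherian ring $A$.
\end{proof}

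The next statement is due to Nagata and Rees, but we have not seen this proof
of it. (Discreteness and stability under multiplication are combined in a
similar way in \cite{BMS}, to show that $F$-jumping numbers are rational.)

\begin{Lemma}\label{lem:gap}
  There is an integer $N\geq 1$ such that all finite values of $\barq$ lie
  in $\frac1N\ZZ$.
\end{Lemma}

\begin{proof}
  Take finitely many homogeneous generators $r_it^{n_i}$ of $L$, and choose
  $0<\epsilon<1$ with $\barq(r_i)>n_i+\epsilon$ for all $i$. Then
  $L=L_\epsilon$. This says that no value of $\barq$ has fractional part in
  $(0,\epsilon]$.

  If $a=\barq(r)$ is a finite value, so are its multiples $ma=\barq(r^m)$,
  $m\geq 1$. These are therefore not dense modulo $1$, so $a$ is rational.
  If its denominator is $d>1$, then some multiple has fractional part $1/d$,
  and so $d<1/\epsilon$. Take $N=\lfloor 1/\epsilon\rfloor!$.
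\end{proof}

(This also explains why the affine balanced cones glue. The ideals
$\{\barq>a\}$ commute with localization directly from their definition, and
$\{\barq\geq a\}$ is such an ideal for a slightly smaller $a$.)

\begin{Example}
  For the cusp of example \ref{ex:cusp}, $L$ is generated by $u$ and $x^3t$,
  and $N=2$ will do. The quotient $L/L_{1/2}$ is spanned by the odd powers of
  $x$ in $R$, and $L_{1/2}/uL$ by the even powers. Together they make up
  $\ogr R$.
\end{Example}

\section{Proof of theorem \ref{thm:main}}\label{sec:proof}

Statements (a) and (b) are local on $V$, so for these we take $V=\Spec R$
and use the notation of section \ref{sec:barq}.

\begin{proof}[Proof of (a)]
  Consider the chain of finite $A$-modules
  $$ L = L_0\ \supseteq\ L_{1/N}\ \supseteq\ \cdots\ \supseteq\ L_1 = uL. $$
  By lemma \ref{lem:gap}, the conditions $\barq>n+\frac{j-1}{N}$ and
  $\barq\geq n+\frac jN$ are the same. So the coefficient of $t^n$ in
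  $L_{(j-1)/N}/L_{j/N}$ is the piece of $\ogr R$ of degree $n+\frac jN$.
  Each nonzero piece occurs exactly once in this way, which gives
  \begin{equation}\label{eq:layers}
    \ogr R\ \cong\ \bigoplus_{j=1}^N\ L_{(j-1)/N}\big/L_{j/N}.
  \end{equation}
  This isomorphism is linear over $A/uA=\gr R$, since the action on each side
  comes from multiplication in $R$. Hence $\ogr R$ is a finite
  $\gr R$-module.
\end{proof}

\begin{proof}[Proof of (b)]
  The component $F$ corresponds to a prime $P$ of $A$ minimal over $uA$. For
  an $A$-module $M$, let $\ell(M)$ be the length of $M_P$ over $A_P$. As $L$
  is a finite submodule of $A[u^{-1}]$, the module $L/u^2A$ is finite and
  killed by a power of $u$. So $\ell(L/u^2A)<\infty$. Computing this number
  along the two chains
  $$ L\supseteq uA\supseteq u^2A \qquad\text{and}\qquad
     L\supseteq uL\supseteq u^2A $$
  gives
  $$ \ell(L/uA)+\ell(uA/u^2A)\ =\ \ell(L/uL)+\ell(uL/u^2A). $$
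  Multiplication by $u$, a unit of $R[t,u]$, identifies $L/uA$ with $uL/u^2A$
  and $A/uA$ with $uA/u^2A$. Cancelling, and then using \eqref{eq:layers},
  $$ \ell(\gr R)\ =\ \ell(L/uL)\ =\ \ell(\ogr R). $$

  The left side is the length of $\OO_{C_WV,\,F}$. On the right, $(\ogr R)_P$
  is reduced and finite over that Artinian ring, so it is a product of fields.
  These are the function fields of the components $\barF$ mapping onto $F$,
  and each has length $\deg(\barF\to F)$.
\end{proof}

\begin{proof}[Proof of (c)]
  By (a) and (b), $\beta$ is finite and onto. So the two cones have the same
  dimension, and the top-dimensional components of $\barC_W V$ are exactly
  the components that map onto top-dimensional components $F$ of $C_W V$.
  For each such $F$, the two sides of (b) are the coefficients of $F$ in
  $[C_W V]$ and in $\beta_*[\barC_W V]$.
\end{proof}

\section{The general Noetherian case}\label{sec:noeth}

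\subsection{A criterion for properness}

Without Noether's theorem we need another source of integral equations.
Here, and nowhere else, we use the standard description of the integral
closure of $I^n$ \cite[corollary 6.9.1]{HS}: in any Noetherian ring, if
$\barq(r)\geq n$ for a positive integer $n$, then
\begin{equation}\label{eq:integral}
  r^m+c_1r^{m-1}+\cdots+c_m=0
  \qquad\text{for some $m\geq 1$ and $c_i\in I^{ni}$.}
\end{equation}

\begin{Proposition}\label{prop:noeth}
  Let $W$ be a closed subscheme of a Noetherian scheme $V$. If $\barC_W V$ is
  Noetherian, then $\beta$ is finite. Otherwise $\beta$ is not proper.
\end{Proposition}

\begin{proof}
  A scheme proper over the Noetherian scheme $C_W V$ is Noetherian, which
  gives the second claim.

  For the first, let $V=\Spec R$. The ideal of positive degrees in $\ogr R$
  has finitely many homogeneous generators $g_i$, all of degree at least some
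  $\delta>0$. By induction on $\lfloor \deg/\delta\rfloor$, they generate
  $\ogr R$ as an algebra over its degree $0$ part, a quotient of $R/I$.
  Each $g_i$ has a power of integer degree $n$, represented by some $r$ with
  $\barq(r)\geq n$. Equation \eqref{eq:integral}, read in degree $mn$ of
  $\ogr R$, shows that this power is integral over $\gr R$. So $\ogr R$ is
  generated over $\gr R$ by finitely many integral elements.
\end{proof}

\subsection{Examples}

We show that neither (a) nor (b) holds for all Noetherian domains. Both
examples start from a classical ring with non-finite normalization
\cite[appendix, example 3]{Na}.

Let $k$ be a field of characteristic $2$ with $[k:k^2]=\infty$. Let
$S\subset k[[x]]$ consist of the series whose coefficients generate a finite
extension of $k^2$. Every nonzero element of $S$ is a unit times a power of
$x$, so $S$ is a discrete valuation ring. It contains $k[x]$ and the square
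of every element of $k[[x]]$. Choose $f=\sum_{i\geq1}c_ix^i$ not in $S$,
and put
$$ D := S[f] = S\oplus Sf. $$

\begin{Example}
  Let $R=D$ and $I=\langle x\rangle$. Then $\gr R=(k[f]/\langle f^2\rangle)[x]$
  defines a double line. The function $q$ is at most the order of vanishing in
  $k[[x]]$, with equality on squares, since these lie in $S$. So $\barq$ is
  the order of vanishing, and $\ogr R=k[x]$. Here $\beta$ is finite, but has
  degree $1$ over a component of multiplicity $2$.
\end{Example}

\begin{Example}\label{ex:notproper}
  Let $f_m:=\sum_{i>m}c_ix^{i-m}$, so that $x^mf_m\in f+k[x]$. Put
  $$ e:=\sum_{n\geq1} f_{n^2}\,b^n\ \in\ k[[x]][[b]], \qquad
     R:=D[[b]][e], \qquad I:=\langle b\rangle. $$
  The square of any element of $R$ lies in $D[[b]]$. Hence $R$ is a Noetherian
  domain, and as before $\barq$ is the order of vanishing, now in $b$. So
  $\ogr R$ is the subring of $D[x^{-1}][b]$ spanned by the lowest terms of
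  elements of $R$, and the image of $\gr R$ is $D[b]$.

  If $\ogr R$ were finite over $D[b]$, a single power of $x$ would multiply it
  into $D[b]$. But for every $n\geq 1$, the element
  $$ x^{(n-1)^2}\Big(e-\sum_{1\leq i<n}f_{i^2}\,b^i\Big)\ \in\ R $$
  has lowest term $x^{(n-1)^2}f_{n^2}\,b^n$, whose coefficient lies in
  $x^{1-2n}f+S[x^{-1}]$. No one power of $x$ brings all these coefficients into
  $D=S\oplus Sf$. So the affine map $\beta$ is not finite, and therefore not
  proper. By proposition \ref{prop:noeth}, $\ogr R$ is not Noetherian.
\end{Example}

\end{document}
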